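\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}{\mathscr{V}}

\begin{document}

\title{A short proof of Suzuki's bounds for Fano 6-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano manifolds; Picard number; pseudo-index; extremal rays.}
\subjclass[2020]{14J45, 14E30.}

\begin{abstract}
Let $X$ be a Fano $6$-fold of pseudo-index at least $2$ without unsplit dominating families of rational curves.
T.\ Suzuki showed that its Picard number is at most $2$ if some extremal ray is of fiber type, and at most $4$ if no extremal ray is small.
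We obtain both bounds from three dimension counts with fibers of extremal contractions.
One further argument lowers the second bound to $3$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety $X$ is a Fano manifold if $-K_X$ is ample.
We write $\rho_X$ for its Picard number and $i_X$ for its pseudo-index, the least anticanonical degree of a rational curve on $X$.
The following statement was formulated by S.\ Mukai \cite{Mu} for the index, and by L.\ Bonavero, C.\ Casagrande, O.\ Debarre, and S.\ Druel for the pseudo-index.

\begin{conj}[{\cite{BCDD}}]\label{GM}
Every Fano $n$-fold $X$ satisfies $\rho_X(i_X-1)\le n$, and equality characterizes $(\PP^{i_X-1})^{\rho_X}$.
\end{conj}

Its history includes the following steps:
\begin{itemize}
\item 2003: $n\le 4$ (\cite{BCDD}).
\item 2004: $n=5$, by M.\ Andreatta, E.\ Chierici, and G.\ Occhetta (\cite{ACO}).
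\item 2010: $i_X\ge \frac{n+3}{3}$, by C.\ Novelli and G.\ Occhetta (\cite[Theorem 3]{NO}).
\item 2012: $n=6$ when $X$ has an unsplit dominating family of rational curves, by C.\ Novelli (\cite[Theorem 6.3]{No}).
\item 2026: the general case, in a preprint of OpenAI based on Gromov--Witten theory (\cite{OAI}).
Building on it, D.\ Li classified the Fano $n$-folds with $\rho_X(i_X-1)\ge n-1$ (\cite{Li}).
\end{itemize}

Our purpose is to give a short proof of the next theorem, due to T.\ Suzuki.
As in Suzuki's proof, a \emph{contraction} is the contraction of an extremal ray; see also Example \ref{example}.

\begin{thm}[{\cite[Theorem 1.3]{Su}}]\label{main}
Suppose that $X$ is a Fano $6$-fold with $i_X\ge 2$ on which no dominating family of rational curves is unsplit.
\begin{enumerate}
\item If some contraction of $X$ is of fiber type, then $\rho_X\le 2$.
\item If no contraction of $X$ is small, then $\rho_X\le 4$.
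\end{enumerate}
Consequently, Conjecture \ref{GM} holds for every Fano $6$-fold which has a contraction of fiber type or has no small contraction.
\end{thm}

The proof in \cite{Su} starts from a locally unsplit dominating family.
It builds a tower of rationally connected fibrations, extracts pairs of families from degenerations along chains of curves, and compares these pairs with the extremal rays case by case.
The bound in (2) also follows from \cite{Li}, even with no hypothesis on contractions, but that route depends on the Gromov--Witten results of \cite{OAI}.

We work with the extremal rays alone.
Starting from a fiber of one contraction, we sweep out a divisor with fibers of other contractions.
A theorem of Casagrande \cite{Ca} then shows that the rays we used span $N_1(X)$.
That theorem, which is also used throughout \cite{Su}, is the only input to (1) and (2) beyond classical Mori theory.
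No rationally connected fibration, analysis of degenerate cycles, or Gromov--Witten invariant is needed.

The idea of producing a divisor and applying \cite{Ca} is taken from \cite{No} and \cite{Su}, and our dimension counts are close to those of \cite[Lemma 4.4]{Su}.
The simplification comes from choosing the curves differently.
Two exceptional divisors always meet, and so the sweeping works \emph{whatever the sign} of the one on the ray of the other.
A positive sign lets the construction continue, while a non-positive sign gains an extra dimension.

Theorem \ref{main} is proved in Sections \ref{rays}--\ref{results}.
Section \ref{optimal}, which is not needed for it, shows that the best bound in (2) is $3$.

\section{Extremal rays}\label{rays}

In this section $X$ is any Fano $n$-fold.
Subvarieties are closed and irreducible.

\begin{dfn}
Let $N_1(X)$ be the real vector space of numerical classes of $1$-cycles, so that $\rho_X=\dim N_1(X)$.
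The curves in a subvariety $Y$ span a subspace $N_1(Y,X)\subset N_1(X)$.
Brackets $\langle\ \rangle$ denote the linear span.
\end{dfn}

By the cone and contraction theorems (\cite[Theorem 3.7 and Corollary 3.17]{KM}), the cone of curves of $X$ is generated by finitely many extremal rays.
Each extremal ray $R$ has a contraction $\varphi_R\colon X\to X_R$, a surjective morphism with connected fibers onto a normal projective variety.
It contracts exactly the curves with class in $R$, which we call \emph{$R$-curves}, and the kernel of $(\varphi_R)_*\colon N_1(X)\to N_1(X_R)$ is $\langle R\rangle$.

\begin{dfn}
An \emph{$R$-fiber} is an irreducible component of a positive-dimensional fiber of $\varphi_R$.
Let $f_R$ be the least dimension of an $R$-fiber, and $E_R$ the union of all $R$-fibers.
We call $R$ and $\varphi_R$ \emph{of fiber type}, \emph{divisorial}, or \emph{small} according as $E_R$ has codimension $0$, $1$, or at least $2$.
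\end{dfn}

If $R$ is divisorial, then $E_R$ is a prime divisor and $E_R\cdot R<0$ (\cite[Proposition 6.10]{De}).
We also recall the Ionescu--Wi\'sniewski inequality.

\begin{lem}[{\cite[Theorem 1.1]{Wi}}]\label{IW}
Every extremal ray $R$ satisfies $\dim E_R+f_R\ge n+i_X-1$.
\end{lem}

The next lemma is an easy analogue, for contractions, of the estimates for loci of unsplit families in \cite[Th\'eor\`eme 5.2]{BCDD} and \cite[Lemmas 5.1 and 5.4]{ACO}.

\begin{lem}\label{sweep}
Let $R$ be an extremal ray, and $Y\subset E_R$ a subvariety with $R\not\subset N_1(Y,X)$.
Then there is a subvariety $Y'\subset X$ which contains an $R$-curve and satisfies
\[
\dim Y'\ge \dim Y+f_R,\qquad N_1(Y',X)\subset N_1(Y,X)+\langle R\rangle .
\]
\end{lem}

\begin{proof}
The map $\varphi=\varphi_R$ contracts no curve of $Y$, so $\dim\varphi(Y)=\dim Y$.
All fibers over $\varphi(Y)$ have dimension at least $f_R$.
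Hence $\varphi^{-1}(\varphi(Y))$ has an irreducible component $Y'$ with $\dim Y'\ge\dim Y+f_R$.
It contains an $R$-curve because $\dim Y'>\dim\varphi(Y')$.
Every curve in $\varphi(Y)$ is the image of a curve in $Y$, so $\varphi_*N_1(Y',X)\subset\varphi_*N_1(Y,X)$.
Since $\ker\varphi_*=\langle R\rangle$, this is the stated inclusion.
\end{proof}

We say that $Y'$ is obtained by \emph{sweeping $Y$ along $R$}.

\section{Fano manifolds without unsplit dominating families}

\begin{dfn}
A \emph{family of rational curves} $\V$ is an irreducible component of the space ${\rm RatCurves}^n(X)$ of \cite[II.2]{Ko}.
It is \emph{dominating} if its curves cover a dense subset of $X$, and \emph{unsplit} if it is proper.
Its curves have a common class $[\V]\in N_1(X)$, and its \emph{degree} is $-K_X\cdot\V$.
\end{dfn}

There are finitely many families of each degree.
A family of degree less than $2i_X$ is unsplit, since a reducible or non-reduced cycle of rational curves has degree at least $2i_X$.

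\begin{ass}\label{ass}
$X$ is a Fano $n$-fold with $i_X\ge2$, and no dominating family of rational curves on $X$ is unsplit.
In particular, every dominating family has degree at least $4$.
\end{ass}

\begin{lem}\label{fibers}
Under Assumption \ref{ass}, we have $f_R\ge2$ for every extremal ray $R$, and $f_R\ge3$ if $R$ is of fiber type.
\end{lem}

\begin{proof}
If $E_R\ne X$, apply Lemma \ref{IW}.
If $E_R=X$, a general fiber $F$ of $\varphi_R$ is a Fano manifold of dimension $f_R$, with $K_F=K_X|_F$.
By Mori's theorem (\cite[Theorem 3.4]{De}), it is covered by rational curves of anticanonical degree at most $f_R+1$.
So $X$ has a dominating family of degree at most $f_R+1$, and $f_R+1\ge4$.
\end{proof}

\begin{thm}[{Casagrande, \cite[Theorem 1.2]{Ca}}]\label{Cas}
Let $X$ be a Fano manifold with $i_X\ge2$ which has no smooth morphism with fibers $\PP^1$.
Then $N_1(D,X)=N_1(X)$ for every prime divisor $D\subset X$, and any two prime divisors of $X$ meet.
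\end{thm}

The fibers of such a morphism would give a dominating family of degree $2$, so the theorem applies under Assumption \ref{ass}.
Thus $N_1(Y,X)=N_1(X)$ for every subvariety $Y$ with $\dim Y\ge n-1$.

\section{Main results}\label{results}

Until Corollary \ref{last}, $X$ satisfies Assumption \ref{ass} with $n=6$.
We use the bounds of Lemma \ref{fibers} whenever we sweep.

\begin{prop}[{Theorem \ref{main}(1)}]\label{part1}
If $X$ has an extremal ray $R$ of fiber type, then $\rho_X\le2$.
\end{prop}

\begin{proof}
We may assume that there is an extremal ray $S\ne R$.
Sweeping an $S$-fiber along $R$ gives a subvariety $Y$ with $\dim Y\ge 2+3=5$ and $N_1(Y,X)\subset\langle R,S\rangle$.
By Theorem \ref{Cas}, $N_1(X)=\langle R,S\rangle$.
\end{proof}

\begin{prop}\label{key}
Let $R_1,\dots,R_4$ be linearly independent divisorial rays, and put $E_j:=E_{R_j}$.
If $E_4\cdot R_3>0$, then
\begin{enumerate}
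\item $E_3\cdot R_2>0$,
\item $\rho_X=4$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{Cas}, the divisors $E_j$ meet pairwise.

(1) Suppose that $E_3\cdot R_2\le0$, and let $F$ be an $R_2$-fiber through a point $x\in E_2\cap E_3$.
Then $F\subset E_3$.
Indeed, a curve in $F$ joining $x$ to a point outside $E_3$ would have positive intersection with $E_3$.
So we can sweep $F$ along $R_3$, and we get a subvariety $Y$ with
\[
\dim Y\ge2+2=4,\qquad N_1(Y,X)\subset\langle R_2,R_3\rangle .
\]
As $Y$ contains an $R_3$-curve, it meets $E_4$.
Sweeping a component of $Y\cap E_4$ along $R_4$, we get $Y'$ with
\[
\dim Y'\ge3+2=5,\qquad N_1(Y',X)\subset\langle R_2,R_3,R_4\rangle .
\]
This subspace does not contain $R_1$, contrary to Theorem \ref{Cas}.

(2) We construct subvarieties $Y_1,\dots,Y_4$ such that $Y_j$ contains an $R_j$-curve and
\[
\dim Y_j\ge j+1,\qquad N_1(Y_j,X)\subset\langle R_1,\dots,R_j\rangle .
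\]
Let $Y_1$ be an $R_1$-fiber through a point of $E_1\cap E_2$.
Suppose that $Y_j$ has been constructed for some $j\le3$.
It meets $E_{j+1}$: for $j=1$ by choice, and for $j=2,3$ because $E_{j+1}\cdot R_j>0$.
A component of $Y_j\cap E_{j+1}$ has dimension at least $j$, and sweeping it along $R_{j+1}$ gives $Y_{j+1}$.
Finally $\dim Y_4\ge5$, so $N_1(X)=\langle R_1,\dots,R_4\rangle$ by Theorem \ref{Cas}.
\end{proof}

\begin{cor}[{Theorem \ref{main}(2)}]\label{part2}
If no extremal ray of $X$ is small, then $\rho_X\le4$.
\end{cor}

\begin{proof}
Suppose that $\rho_X\ge4$.
By Proposition \ref{part1}, all extremal rays are divisorial.
Let $R_4$ be one of them.
The effective divisor $E_{R_4}$ is positive on some curve, hence on some extremal ray $R_3$, and $R_3\ne R_4$ because $E_{R_4}\cdot R_4<0$.
The extremal rays span $N_1(X)$, so we can add $R_1$ and $R_2$ to get four independent rays.
Proposition \ref{key} gives $\rho_X=4$.
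\end{proof}

The last assertion of Theorem \ref{main} follows as in \cite{Su}.

\begin{cor}\label{last}
Conjecture \ref{GM} holds for any Fano $6$-fold $X$ which has a contraction of fiber type or has no small contraction.
\end{cor}

\begin{proof}
The case $i_X=1$ is trivial.
By the results of \cite{NO} and \cite{No} listed in the introduction, we may assume that $i_X=2$ and that no dominating family is unsplit.
Then $\rho_X(i_X-1)\le4<6$ by Proposition \ref{part1} and Corollary \ref{part2}.
\end{proof}

\section{The optimal bound}\label{optimal}

This section needs one more standard fact.

\begin{lem}[{see \cite[IV.2.6]{Ko} and \cite[Lemma 4.1]{ACO}}]\label{locus}
Let $\V$ be a family of rational curves on a Fano manifold $X$, and $x$ a point such that the curves of $\V$ through $x$ form a non-empty proper scheme.
Then $x$ lies on a subvariety $Y$ with $\dim Y\ge-K_X\cdot\V-1$ and $N_1(Y,X)=\RR[\V]$.
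The hypothesis holds if $\V$ has least degree among dominating families and $x$ is general.
\end{lem}

\begin{prop}\label{three}
Under the hypotheses of Theorem \ref{main}(2), we have $\rho_X\le3$.
\end{prop}

\begin{proof}
Suppose that $\rho_X\ge4$, so that all extremal rays are divisorial.
In the spirit of Nikulin's diagrams \cite{Ni}, write $R\to S$ if $E_R\cdot S>0$.

First we show that $R\to U$ for all extremal rays $R\ne U$.
Three distinct extremal rays are linearly independent, so by Proposition \ref{key}(1), $R\to S$ implies $S\to T$ for every $T\ne R,S$.
Given $R\ne U$, choose $S$ with $R\to S$, and then $T\ne R,S,U$.
We obtain successively $S\to T$, $T\to R$, and $R\to U$.

Next, some real combination of the $E_R$ is positive on every curve.
If their classes are linearly independent, they span the dual of $N_1(X)$, since there are at least $\rho_X$ rays, and the claim is clear.
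Otherwise there is a relation
\[
\sum_{R\in I}a_RE_R\equiv\sum_{R\in J}a_RE_R
\]
with $I\cap J=\emptyset$ and all $a_R>0$.
Both $I$ and $J$ are non-empty, as a non-zero effective divisor is not numerically trivial.
Every extremal ray lies outside $I$ or outside $J$, so this class is positive on all of them.

Now let $\V$ be a dominating family of least degree.
Lemma \ref{locus} gives $Y$ with $\dim Y\ge3$ and $N_1(Y,X)=\RR[\V]$.
By the previous paragraph, $E_R\cdot\V\ne0$ for some $R$, and this number is positive because $\V$ is dominating.
Hence $E_R$ meets $Y$, and $[\V]\notin\langle R\rangle$.
Sweeping a component of $Y\cap E_R$ along $R$ gives $Y'$ of dimension at least $4$.
Take an extremal ray $S\not\subset\langle[\V],R\rangle$.
Since $S\to R$, the divisor $E_S$ meets $Y'$.
Sweeping a component of $Y'\cap E_S$ along $S$ gives $Y''$ with $\dim Y''\ge5$ and $N_1(Y'',X)\subset\langle[\V],R,S\rangle$.
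This contradicts Theorem \ref{Cas}.
\end{proof}

\begin{exa}\label{example}
Let $X$ be the blow-up of $\PP^3\times\PP^3$ along the smooth $3$-fold
\[
B=\{x_0=y_0=x_1y_1+x_2y_2+x_3y_3=0\},
\]
so that $\rho_X=3$.
Let $E$ be the exceptional divisor, and $H_1,H_2$ the pull-backs of the hyperplane classes.
Forms of bidegree $(1,1)$ generate the ideal sheaf of $B$, so $H_3:=H_1+H_2-E$ is nef.
Moreover $-K_X=2(H_1+H_2+H_3)$.

Let $C_1$ be the strict transform of a line in some $\PP^3\times\{y\}$ which meets $B$ and is not contained in $\{x_0=0\}$.
Define $C_2$ symmetrically, and let $C_3$ be a line in a fiber of $E\to B$.
Then $H_i\cdot C_j=\delta_{ij}$.
Hence the $C_j$ generate the cone of curves, and $X$ is Fano with $i_X=2$.
The curves $C_1$, $C_2$, $C_3$ cover dense subsets of prime divisors of classes $H_2-E$, $H_1-E$, $E$ respectively, and each has degree $-1$ on its divisor.
So all three extremal rays are divisorial.

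Let $\V$ be a dominating family.
The class $2H_3-H_1-H_2=(H_1-E)+(H_2-E)$ is effective, so $H_3\cdot\V>0$.
On the other hand, $H_3$ is trivial on the strict transform $W\cong\PP^2\times\PP^2$ of $\{x_0=y_0=0\}$.
If $\V$ were unsplit, Lemma \ref{locus} would apply at a point of $W$.
The degree of $\V$ is at least $4$, because $(H_1+H_2)\cdot\V>0$ as well.
The resulting subvariety would thus have dimension at least $3$, and its intersection with $W$ would contain a curve with class in $\RR_{>0}[\V]$.
This is impossible, since $H_3$ has degree $0$ on that curve.

Therefore $X$ attains the bound of Proposition \ref{three}.
Its projections onto $\PP^3$ also show that Theorem \ref{main}(1) does not extend to contractions of higher-dimensional faces.
\end{exa}

\end{document}
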